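\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\eps}{\varepsilon}
\newcommand{\Int}{\int_{-\infty}^\infty}
\title{On large powers of Stieltjes moment sequences\\ and of polynomials with real zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the positive sequences $(s_n)$ for which all sufficiently large real powers are Stieltjes moment sequences. Under a condition which covers the scales from factorial to log-normal growth, we characterize them by explicit inequalities for the differences of $\log s_n$. The same conditions are necessary and sufficient for $\sum z^n/s_n^c$ to be a limit of polynomials with negative zeros for some $c>0$. We obtain an absolute constant $c_0$ such that raising the coefficients to any real power $c\geq c_0$ preserves negativity of the zeros, interlacing and Hurwitz stability, for polynomials of every degree.
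\end{abstract}

\section{Introduction and main results}

Following the memoir \cite{St}, a sequence is called a Stieltjes moment sequence if
\begin{equation}\label{eq:St}
s_n=\int_0^\infty x^n\,d\mu(x),\quad n=0,1,\ldots
\end{equation}
for a non-negative measure $\mu$ on $[0,\infty[$. It is {\it S-indeterminate} if more than one such measure exists. Products of Stieltjes moment sequences are of the same kind, and hence so are their positive integer powers. For other exponents this can fail.

Let $\mathcal I$ be the set of sequences with $s_0=1$ such that $(s_n^c)$ is a Stieltjes moment sequence for every $c>0$. This set is well understood.

\begin{thm}[Berg \cite{B}, cf. also \cite{BCR},\cite{BD},\cite{Ty}]\label{thm:Berg}
A positive sequence belongs to $\mathcal I$ if and only if
$$
\log s_n=an+bn^2+\int_0^\infty(x^n-1-n(x-1))\,d\sigma(x),
$$
where $a\in\mathbb R$, $b\geq0$, and $\sigma$ is a positive measure on $[0,\infty[\setminus\{1\}$ such that $(1-x)^2d\sigma(x)$ has all moments. The sequence $f(1)\cdots f(n)$ belongs to $\mathcal I$ for each non-zero Bernstein function $f$.
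\end{thm}

Later work on $\mathcal I$ has concentrated on determinacy, see \cite{PV}. Here we return to the question of existence and consider the larger set $\mathcal I_\infty$ of positive sequences such that $(s_n^c)$ is a Stieltjes moment sequence for all {\it sufficiently large} $c$. Since the admissible exponents are closed under addition, it is equivalent to ask that they contain an interval. Theorem \ref{thm:Berg} rests on differentiation at $c=0$, which is now impossible. The theorem of FitzGerald and Horn \cite{FH} on entrywise powers does not help either, because its threshold $m-2$ grows with the size $m$ of the matrix.

The answer turns out to involve the zeros of an entire function. A special case of Theorem \ref{thm:main} reads:

{\it Suppose that $\log(s_{n-1}s_{n+1}/s_n^2)$ lies between two positive multiples of $n^{-\alpha}$, where $0\leq\alpha\leq1$. Then $(s_n)\in\mathcal I_\infty$ if and only if
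\begin{equation}\label{eq:Fc}
F_c(z)=\sum_n\frac{z^n}{s_n^c}
\end{equation}
has only real zeros for all sufficiently large $c$.}

To state the full result we need some notation. Let $\mathcal P$ be the set of entire functions
$$
Ce^{\beta z}\prod_j(1+\lambda_jz),\qquad C>0,\quad\beta,\lambda_j\geq0,\quad\sum\lambda_j<\infty .
$$
By the theorem of Laguerre and P\'olya \cite[Ch.~VIII]{Le}, these are the functions which are positive at $0$ and are locally uniform limits of polynomials with only negative zeros. For a positive and strictly log-convex sequence we put
$$
V_0=0,\qquad V_n=\Big(\log\frac{s_{n-1}s_{n+1}}{s_n^2}\Big)^{-1},\quad n\geq1.
$$
The sequence (\ref{eq:St}) is strictly log-convex as soon as the support of $\mu$ has two points in $]0,\infty[$. We call $(s_n)$ {\it moderate} if there is $\delta>0$ such that
\begin{equation}\label{eq:mod}
V_k\geq\delta V_n\quad\mbox{whenever}\quad k,n\geq 0,\ |k-n|\leq\delta V_n.
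\end{equation}
This holds if $V_{n+1}-V_n$ is bounded, and also if $V_n$ is comparable to $n^\alpha$ with $\alpha\leq1$. Taking $k=0$ we see that it implies $V_n\leq n/\delta$. For $n!$ we have $V_n\sim n$, and for the log-normal moments $V_n$ is constant. We write $\Delta$ for the forward difference operator.

\begin{thm}\label{thm:main}
For a positive and strictly log-convex sequence $(s_n)$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $(s_n)$ is moderate and belongs to $\mathcal I_\infty$.
\item[(ii)] $(s_n)$ is moderate, and there is $B>0$ such that
\begin{equation}\label{eq:diff}
|\Delta^j\log s_n|\leq B^j\,j!\,V_n^{1-j}\quad\mbox{whenever}\quad2\leq j\leq V_n/B.
\end{equation}
\item[(iii)] $F_c\in\mathcal P$ for some $c>0$.
\item[(iv)] $F_c\in\mathcal P$ for all sufficiently large $c$.
\end{enumerate}
If $(s_n)$ is moderate and has the form (\ref{eq:St}), they are also equivalent to:
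\begin{enumerate}
\item[(v)] There is $\eps>0$ such that the Mellin transform $\int x^z\,d\mu(x)$ has no zero in $|z-n|\leq\eps V_n$ whenever $V_n$ is sufficiently large.
\end{enumerate}
\end{thm}

The case of bounded $V_n$, where (\ref{eq:diff}) is void, is classical. If $s_{n-1}s_{n+1}\geq4s_n^2$ for all $n$, then $F_1\in\mathcal P$ by Hutchinson \cite{Hu}, and $(s_n)$ is a Stieltjes moment sequence by Katkova and Vishnyakova \cite{KV}. Theorem \ref{thm:main} extends Hutchinson's criterion to one which, up to a power, is both necessary and sufficient.

The passage from (iii) to (i) and (iv) is uniform. For a series $F(z)=\sum a_nz^n$ with $a_n\geq0$ let $F^{[c]}(z)=\sum a_n^cz^n$ be its Hadamard power.

\begin{thm}\label{thm:univ}
There is an absolute constant $c_0$ such that the following holds for every $F(z)=\sum a_nz^n$ in $\mathcal P$ and every real $c\geq c_0$.
\begin{enumerate}
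\item[(a)] $F^{[c]}\in\mathcal P$. If $F$ is a polynomial, of whatever degree, then the zeros of $F^{[c]}$ are negative and simple.
\item[(b)] If $F$ is not a polynomial, then $(a_n^{-c})$ is an S-indeterminate Stieltjes moment sequence.
\end{enumerate}
\end{thm}

For integer $c$ the reality of the zeros follows from Mal\'o's theorem of 1895 \cite{Ma}: if the polynomials $\sum a_nz^n$ and $\sum b_nz^n$ have only real non-positive zeros, then $\sum a_nb_nz^n$ has only real zeros or vanishes identically. Wang and Zhang \cite{WZ} showed that it does not extend to all real powers $c>1$, and they proved that there is a threshold depending on the degree. The threshold obtained from Newton's inequalities and Hutchinson's criterion grows linearly with the degree. The real zeros of the powers of $(1+z)^N$ and $e^z$ are the subject of a recent paper by Kabluchko and Marynych \cite{KM}, and for these two cases we claim nothing new. We know of no earlier threshold valid for all polynomials with negative zeros. Part (b) shows that the moment property of $((n!)^c)$, which is the case $F(z)=e^z$, persists for every transcendental function in $\mathcal P$ once $c\geq c_0$.

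Both theorems are proved in Section 2. In Section 3 we obtain the corresponding result for interlacing and for stable polynomials. Section 4 treats the sequences $f(1)\cdots f(n)$, and Section 5 contains two examples.

\begin{rem}{\rm
For a moderate sequence $V_n=O(n)$, so $F_c$ is entire of order less than $1$ when $c$ is large. By Hadamard's factorization theorem it then belongs to $\mathcal P$ exactly when its zeros are real. This gives the special case stated above.}
\end{rem}

\begin{rem}{\rm
Our proof gives no numerical value for $c_0$. We must have $c_0\geq2$, because $\sum z^n/(n!)^c\notin\mathcal P$ for $1<c<2$, cf. \cite{KM}. We do not know whether (a) holds with $c_0=2$. Nor do we describe the members of $\mathcal I_\infty$ which are not moderate, such as Hausdorff moment sequences.}
\end{rem}

\section{Proofs}

We compare all the conditions with one local property of $\log s_n$. It is convenient to admit finite sequences $(s_n)_{0\leq n\leq N}$, and then we put $V_N=0$. For infinite sequences $N=\infty$.

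Let $K\geq4$. A positive, strictly log-convex sequence is called {\it $K$-regular} if the following holds for each $n$ with $V_n\geq K^2$. The disc $D_n=\{|z-n|\leq V_n/K\}$ lies in $0<\Rea z<N$, and there is a function $\psi_n$, holomorphic on $D_n$ and real on the real axis, with
$$
\psi_n(k)=\log s_k\quad(k\in D_n\cap\mathbb Z),\qquad|\psi_n''|\leq K/V_n\quad\mbox{on }D_n.
$$
The sequence is {\it regular} if this holds for some $K$. Positive powers of a regular sequence are regular, and likewise for moderate sequences.

Our tools are classical. We use the saddle point method, Lindel\"of's summation by residues, and the interpretation of a polynomial with negative zeros by Bernoulli trials, cf. \cite{Pi}. Perturbation by functions with vanishing moments goes back to Stieltjes \cite{St}. Gaussian approximation of coefficients was used in \cite{GORZ} to obtain real zeros for Jensen polynomials of fixed degree.

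The letters $C,\kappa$ denote positive constants which may change from line to line. They depend only on the fixed parameters $K,B,\delta$ of the statement being proved.

\begin{lemma}\label{lem:basic}
Let $(s_n)$ be $K$-regular, and put $L=12K^2$, $\eta=1/(800K^2)$. Then $|V_{n+1}-V_n|\leq L$ for $0\leq n<N$. If $V_n\geq40K^2$, then
\begin{equation}\label{eq:gauss}
|V_n\psi_n''(z)-1|\leq1/10\quad\mbox{for}\quad|z-n|\leq20\eta V_n.
\end{equation}
\end{lemma}

{\it Proof:} Let $V_n\geq K^2$. On the disc of half the radius of $D_n$, Cauchy's inequality gives $|\psi_n'''|\leq2K^2/V_n^2$. Since $1/V_n$ is a value of $\psi_n''$ on $[n-1,n+1]$, we have there
$$
|V_n\psi_n''(z)-1|\leq2K^2(1+|z-n|)/V_n.
$$
This gives (\ref{eq:gauss}). It also gives $|V_n/V_{n\pm1}-1|\leq6K^2/V_n$, so $|V_{n\pm1}-V_n|\leq L$ if $V_n\geq L$. If two neighbouring terms are both less than $L$, there is nothing to prove. $\quad\square$

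\begin{lemma}\label{lem:zeros}
Let $n\in\mathbb Z$, and let $h$ be holomorphic on $|z-n|\leq5R$ and vanish at the integers in $|z-n|\leq R$. Then $|h|\leq2^{-R}\max_{|z-n|\leq5R}|h|$ on the smaller disc.
\end{lemma}

{\it Proof:} There are at least $R$ such integers $k$. Apply the maximum principle to $h(z)/\prod(z-k)$. $\quad\square$

\begin{lemma}\label{lem:saddle}
Let $H,g$ be holomorphic in $|\xi|<2$ with $H(0)=0$, $|H'(0)|\leq1/10$ and $|H''-1|\leq1/10$. Then $H'$ has a unique zero $\xi_*$ in $|\xi|\leq1$, and
$$
H'(0)=-\xi_*(1+\vartheta_1),\quad H(\xi_*)=-\tfrac12\xi_*^2(1+\vartheta_2),\quad|\vartheta_i|\leq1/10.
$$
In particular $|H'(0)|^2/3\leq|H(\xi_*)|\leq|H'(0)|^2$. For $M\geq1$,
$$
\int_{-1}^1ge^{-MH}d\xi=\sqrt{\frac{2\pi}{MH''(\xi_*)}}\,e^{-MH(\xi_*)}
\Big(g(\xi_*)+O\Big(\frac{|g(\xi_*)|+\sup|g'|}{\sqrt M}\Big)\Big)
$$
with an absolute implied constant.
\end{lemma}

{\it Proof:} The map $\xi-H'(\xi)$ is a contraction of the closed unit disc. Taylor's formula at its fixed point $\xi_*$ gives the first assertions, and $|\xi_*|\leq1/9$. Replace the path by the polygon through $-1,\xi_*-1,\xi_*+1,1$. We have $H(\xi)-H(\xi_*)=\frac12(\xi-\xi_*)^2(1+\vartheta)$ with $|\vartheta|\leq1/10$. On the two short sides the real part of this is at least $1/4$. On the long side $H'''$ is bounded by an absolute constant, and the substitution $\xi=\xi_*+y/\sqrt M$ gives the formula. $\quad\square$

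\begin{lemma}\label{lem:A}
There is an absolute constant $K_0$ such that $(1/a_n)_{0\leq n\leq N}$ is $K_0$-regular for each $F=\sum a_nz^n\in\mathcal P$ of degree $N\leq\infty$.
\end{lemma}

{\it Proof:} Let first $N<\infty$. Strict log-convexity follows from Newton's inequalities. Put $d_k=1-a_{k-1}a_{k+1}/a_k^2$, so that $d_0=d_N=1$ and $d_k=1-e^{-1/V_k}$ otherwise. By Mal\'o's theorem $a_{k-1}+3a_kz+3a_{k+1}z^2+a_{k+2}z^3$ has only real zeros. Its discriminant is therefore non-negative, which is the higher order Tur\'an inequality
$(d_k+d_{k+1}-d_kd_{k+1})^2\leq4d_kd_{k+1}$, cf. \cite{Di}. Hence
\begin{equation}\label{eq:turan}
|d_{k+1}^{-1/2}-d_k^{-1/2}|\leq1,\quad0\leq k<N.
\end{equation}

Fix $0<n<N$ and put $r=(a_{n-1}/a_{n+1})^{1/2}$. The numbers $P(k)=a_kr^k/F(r)$ form the distribution of a sum $X$ of independent Bernoulli variables with parameters $p_j=1-q_j$. Its mode is $n$. Let $m$ be the mean and $\sigma^2=\sum p_jq_j$ the variance. By Darroch's theorem \cite{Da}, $|m-n|\leq1$.

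All limits below are for $V_n\to\infty$ and are uniform in $F$ and $n$. By (\ref{eq:turan}), $P(n+j)/P(n)\to1$ for each fixed $j$. Thus $\max P(k)\to0$, and $\sigma\to\infty$ by Chebyshev's inequality.

For $\Lambda(w)=\sum\log(q_j+p_je^w)$ we have $\Lambda''(w)=\sum p_jq_je^w(q_j+p_je^w)^{-2}$. So there is an absolute $\alpha\in\,]0,1[$ with $|\Lambda''(w)/\sigma^2-1|\leq1/10$ for $|w|\leq2\alpha$. The entire function
$$
P(z)=\frac1{2\pi}\int_{-\pi}^\pi\mathbb E(e^{iyX})e^{-iyz}\,dy
$$
is real on the real axis and equals the probability of $X=k$ at every integer $k$.

Let $|z-m|\leq\eps\sigma^2$, where $\eps\leq\alpha/10$ is an absolute constant with $\pi\eps+\eps^2<1-\cos\alpha$. To the part $|y|\leq\alpha$ of the integral we apply Lemma \ref{lem:saddle} with $M=\alpha^2\sigma^2$ and $MH(\xi)=i\alpha\xi z-\Lambda(i\alpha\xi)$. Here $M|H(\xi_*)|\leq\eps^2\sigma^2$. The remaining part is negligible in comparison, because $|\mathbb E(e^{iyX})|\leq\exp(-\sigma^2(1-\cos y))$. Therefore
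$$
P(z)=(2\pi\Lambda''(w))^{-1/2}e^{\Lambda(w)-zw}(1+o(1)),
$$
where $w=i\alpha\xi_*$ is holomorphic in $z$ and satisfies $\Lambda'(w)=z$. In particular $P$ has no zero in the disc, so the disc contains no integer outside $[0,N]$.

The function $\psi_n(z)=z\log r-\log F(r)-\log P(z)$ interpolates $\log(1/a_k)$. It differs from $zw-\Lambda(w)$ by an affine function and a uniformly bounded holomorphic function. Hence
$$
\psi_n''(z)=1/\Lambda''(w)+O(\sigma^{-4}),\quad|z-m|\leq\eps\sigma^2/2.
$$
It follows that $|\sigma^2\psi_n''-1|\leq1/5$ there, and so $|\sigma^2/V_n-1|\leq1/5$, once $V_n$ exceeds an absolute constant. This proves the assertion for polynomials.

A transcendental $F$ has positive coefficients and is a limit of polynomials in $\mathcal P$. For these $V_n\leq Ln$ by Lemma \ref{lem:basic}, so strict log-convexity is kept in the limit. By Montel's theorem so is regularity, after doubling the constant. $\quad\square$

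\medskip
In the converse direction the main point is to exclude double zeros. We prove a little more, for use in Section 3. Let $N<\infty$ and suppose that $F_c(-e^t)=0$ for some real $t$. Let $n$ be the index of a term of largest modulus in the sum (\ref{eq:Fc}) at $z=-e^t$, and let $u_k$ be the $k$'th term divided by the $n$'th. We put $u_k=0$ outside $[0,N]$. Reversing the sequence if necessary, we assume $|u_{n+1}|\geq|u_{n-1}|$. The $u_k$ have sum zero, alternate in sign and decrease in modulus on both sides of $u_n=1$. Therefore $|u_{n+1}|\geq1/2$.

\begin{lemma}\label{lem:local}
Given $K\geq 4$ and $B\geq1$, there is $c(K,B)$ with the following property. In the situation just described, let $(s_k)$ be $K$-regular and $c\geq c(K,B)$. Let $g_0,\ldots,g_N$ be real numbers such that
\begin{enumerate}
\item[(a)] $g_n=0$, $g_{n+1}=1$ and $|g_k|\leq B|k-n|^3|u_k|^{-1/2}$ for all $k$;
\item[(b)] if $V_n\geq B^2$, then $g_k=G(k-n)$ for $|k-n|\leq V_n/B$, where $G$ is holomorphic on $|\zeta|\leq V_n/B$, is real on the real axis, and $|G''|\leq B/V_n$.
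\end{enumerate}
Then $\sum u_kg_k\neq0$.
\end{lemma}

{\it Proof:} Otherwise there is a sequence of counterexamples with $c\to\infty$ and $V_n/c\to v\in[0,\infty]$. The second difference of $\log|u_k|$ centred at $k$ is $-c/V_k$. Hence
\begin{equation}\label{eq:geom}
|u_k|\leq\exp\big(-(|k-n|-1)c/(V_n+L)\big),\quad k\neq n.
\end{equation}
When (b) applies, $G'(\zeta)=1+O((1+|\zeta|)/V_n)$.

{\it The case $v=0$.} We have $u_{n-1}u_{n+1}\to0$, so $u_{n-1}\to0$. By (a) and (\ref{eq:geom}), $\sum u_kg_k=u_{n+1}+o(1)$, which is a contradiction.

{\it The case $0<v<\infty$.} Put $q=e^{-1/v}$. Along a subsequence $u_{n+1}\to z_0<0$. For each fixed $j\in\mathbb Z$ we then have $u_{n+j}\to z_0^jq^{j(j-1)/2}$ and $g_{n+j}\to j$. By (a), (\ref{eq:geom}) and dominated convergence, $z_0$ is a double zero of
$$
\sum_{j\in\mathbb Z}z^jq^{j(j-1)/2}=\prod_{j\geq0}(1-q^{j+1})(1+zq^j)(1+q^{j+1}/z).
$$
The right-hand side of this identity of Jacobi has only simple zeros.

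{\it The case $v=\infty$.} Put $V=V_n$ and $m=V/c\to\infty$. Choose $R\in\frac12+\mathbb Z$ within distance $1$ of $V\min(\eta,1/(4B))$. For $|j|<R$ we have $u_{n+j}=(-1)^jE(j)$, where
$$
E(\zeta)=\exp\big(t\zeta-c\psi_n(n+\zeta)+c\psi_n(n)\big).
$$
Since $u_n$ is a largest term, $\tau=t-c\psi_n'(n)$ satisfies $|\tau|\leq1/m$. By (\ref{eq:gauss}),
\begin{equation}\label{eq:E}
\log|E(x+iy)|\leq(|x|-0.45x^2+0.55y^2)/m,\quad|x+iy|\leq2R.
\end{equation}
By concavity this gives $|u_k|\leq e^{-\kappa c|k-n|}$ for $|k-n|>R$. These terms contribute $O(e^{-\kappa cV})$ to $\sum u_k$ and to $\sum u_kg_k$.

Let $h=1$ or $h=G/m$, and let $\Gamma$ be the polygon through $-R$, $-R+i\pi m$, $R+i\pi m$, $R$. Note that $m/R\to0$. The residue theorem for $Eh/\sin\pi\zeta$ gives
$$
\sum_{|j|<R}(-1)^jE(j)h(j)=2\Rea\int_{-R}^Re^{i\pi\zeta}Eh\,d\zeta
+2\Rea\int_\Gamma\frac{e^{3\pi i\zeta}}{1-e^{2\pi i\zeta}}Eh\,d\zeta.
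$$
The denominator is bounded away from zero on $\Gamma$, so the last integral is $O(e^{-2\pi^2m})$ by (\ref{eq:E}). To the first we apply Lemma \ref{lem:saddle} with $\zeta=R\xi$, $M=R^2/m$ and $MH=-i\pi\zeta-\log E$. Then $H''=V\psi_n''$ and $H'(0)=-(i\pi+\tau)m/R$. The integral equals $A(h(\zeta_*)+o(1))$, where $A$ does not depend on $h$ and
$$
|A|\geq e^{-\pi^2m-1},\qquad\zeta_*=m(i\pi+\tau)/(1+\vartheta_1).
$$
As $G(\zeta_*)=\zeta_*+o(m)$, the vanishing of both sums gives
$$
\Rea A=o(|A|),\qquad\Rea(A\zeta_*/m)=o(|A|).
$$
This is impossible, because $|\zeta_*/m|\leq4$ and $\Ima(\zeta_*/m)\geq2$. $\quad\square$

\begin{lemma}\label{lem:B}
For each $K$ there is $c_1(K)$ such that $F_c\in\mathcal P$ for all $K$-regular sequences and all $c\geq c_1(K)$. If $N<\infty$, the zeros are simple.
\end{lemma}

{\it Proof:} Let $N<\infty$. Real zeros of $F_c$ are negative, and by Lemma \ref{lem:local} with $g_k=k-n$ they are simple when $c\geq c(K,1)$. Their number is therefore constant on this half-line of exponents. For $c>\log 4\cdot\max V_k$ it equals $N$, by Hutchinson's criterion for polynomials \cite{Hu},\cite{Ku}.

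Let now the sequence be infinite. Since $V_k\leq Lk$, the function $F_c$ is entire. For $N\in\mathbb N$ consider
$$
\tilde s_k=s_kN^k(N-k)!/N!,\quad0\leq k\leq N.
$$
The corresponding numbers satisfy $\tilde V_k\leq\min(V_k,2(N-k))$. For $|z-k|\leq\tilde V_k/K$ we have
$$
|(\log\Gamma)''(N+1-z)|\leq1/\Rea(N-z)\leq4/\tilde V_k,
$$
so $(\tilde s_k)$ is $(K+4)$-regular. Moreover $\tilde s_k\geq s_k$, and $\tilde s_k\to s_k$ as $N\to\infty$. For $c\geq c(K+4,1)$ the function $F_c$ is thus a locally uniform limit of polynomials with negative zeros. $\quad\square$

\begin{lemma}\label{lem:C}
For each $K$ there is $c_2(K)$ such that $(s_n^c)$ is an S-indeterminate Stieltjes moment sequence for all infinite $K$-regular sequences and all $c\geq c_2(K)$.
\end{lemma}

{\it Proof:} We use the variable $t=\log x$. We first construct a positive density with exponentially accurate moments, and then we correct it. Throughout, $c$ is large in terms of $K$, and
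$$
S_n=s_n^c,\qquad W_n=\max(V_n,\sqrt c).
$$

{\it Step 1: The density.} Let $J_n=[\log(S_n/S_{n-1}),\log(S_{n+1}/S_n)[$, where $J_0$ begins at $-\infty$. The length of $J_n$ is $c/V_n\geq c/(Ln)$, so these intervals partition $\mathbb R$. Call $J_n$ {\it long} if $V_n<\sqrt c$, and {\it short} otherwise. We define a function $\omega$ on $\mathbb R$ and points $t_n\in J_n$.

If $J_n$ is long, let $d(t)$ be the distance from $t\in J_n$ to the complement of $J_n$. Choose $t_n$ with $d(t_n)=\sqrt c/2$, and put
$$
\omega(t)=\gamma_ne^{-|d(t)-\sqrt c/2|},\quad t\in J_n,
$$
where $\gamma_n\in[1/4,1]$ is such that $\int_{J_n}\omega=1$.

If $J_n$ is short, let $t_n=c\psi_n'(n)$, and let $\Gamma_n$ be the segment from $n-i\eta V_n$ to $n+i\eta V_n$. Put
$$
E_n(z,t)=e^{c\psi_n(z)-c\psi_n(n)-(z-n)t},\qquad
\omega(t)=\frac1{2\pi i}\int_{\Gamma_n}E_n(z,t)\,dz,\quad t\in J_n.
$$
By (\ref{eq:gauss}), for $|x+iy|\leq20\eta V_n$ and real $t$,
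\begin{equation}\label{eq:En}
\log|E_n(n+x+iy,t)|\leq(0.55x^2-0.45y^2)c/V_n-x(t-t_n).
\end{equation}
Apply Lemma \ref{lem:saddle} with $z=n+i\eta V_n\xi$ and $M=\eta^2cV_n$, so that $H'(0)=i(t-t_n)/(\eta c)$. Since $H(-\bar\xi)=\overline{H(\xi)}$, the number $\omega(t)$ is real, $\xi_*$ is purely imaginary, $H(\xi_*)\geq0$ and $H''(\xi_*)>0$. We get
\begin{equation}\label{eq:om}
\kappa\,e^{-(t-t_n)^2V_n/c}\leq\sqrt{c/V_n}\;\omega(t)\leq e^{-(t-t_n)^2V_n/(3c)},\quad t\in J_n.
\end{equation}

In both cases $t_n$ has distance at least $0.45c/W_n$ from the ends of $J_n$. For $t\in J_n$ we finally put
$$
w(t)=S_ne^{-nt}\omega(t),\qquad e_k(t)=S_ne^{(k-n)t}/S_k.
$$
Then $w(t)e^{kt}=S_k\omega(t)e_k(t)$. The function $\log e_k$ is continuous and concave, vanishes on $J_k$ and has slope $k-n$ on $J_n$.

{\it Step 2: Pointwise bounds.} Let $t\in J_n$ and $\tau=|t-t_k|$, and let $\tau'\leq\tau$ be the distance from $t$ to $J_k$. Adding the lengths of the intervals between $J_k$ and $J_n$ gives $\tau'\geq\sum_{0<j<|n-k|}c/(W_k+Lj)$. Hence $W_k+L|n-k|\leq(W_k+L)e^{L\tau'/c}$. Since $\omega(t)\leq W_n\leq W_k+L|n-k|$, it follows that
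\begin{equation}\label{eq:growth}
|n-k|\leq(1+W_k\tau/c)e^{L\tau/c},\qquad\omega(t)\leq2W_ke^{\tau'/8}.
\end{equation}
If $k\neq n$, the position of $t_{n\pm1}$ shows that $\tau\geq c/(3W_n)$. For every $k$ we therefore have $|t-t_n|\leq3\tau$ if $J_n$ is short, and $|d(t)-\sqrt c/2|\leq3\tau$ if $J_n$ is long. In the short case also $|t-t_n|V_n/c\leq1$. Thus $\omega(t)\geq e^{-3\tau}/c$ in both cases. Together with $-\log e_k(t)\leq|n-k|\tau$ and (\ref{eq:growth}) this gives
\begin{equation}\label{eq:lower}
\omega(t)e_k(t)\geq\exp\Big(-\frac{C\log c}{\sqrt c}\,W_k\cosh\frac{t-t_k}4\Big),\quad t\in\mathbb R.
\end{equation}

{\it Step 3: The moments.} We claim that
\begin{equation}\label{eq:approx}
\Int\omega e_k\,dt=1+\eps_k,\qquad|\eps_k|\leq e^{-\kappa W_k}.
\end{equation}
Powers of $c$ and $W_k$ can be absorbed in such a bound, because $c\leq W_k^2$.

Let $T=\sqrt c/5$. Put $I_k=J_k$ if $J_k$ is long, and $I_k=[t_k-T,t_k+T]$ if it is short. In the short case (\ref{eq:growth}) shows that each $J_n$ meeting $I_k$ satisfies
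\begin{equation}\label{eq:near}
|n-k|\leq2V_k/\sqrt c,\qquad V_n=V_k(1+O(c^{-1/2})).
\end{equation}
These $J_n$ are all short. This follows from (\ref{eq:near}) if $V_k>2\sqrt c$, and otherwise $I_k\subset J_k$.

We first show that the integral outside $I_k$ is $O(e^{-\kappa W_k})$. Suppose $V_k\geq100\sqrt c$. The intervals meeting $I_k$ have length at most $2c/V_k$, so at $t_k\pm T/2$ the slope of $\log e_k$ has modulus at least $V_k/(25\sqrt c)$. By concavity $e_k(t)\leq\exp(-V_k\tau/(50\sqrt c))$ outside $I_k$, and (\ref{eq:growth}) gives the bound.

Suppose instead $V_k<100\sqrt c$. Since $e_k(t)\leq e^{-\tau'}$, the points with $\tau'\geq\sqrt c/1000$ contribute $O(e^{-\kappa\sqrt c})$ by (\ref{eq:growth}). The other points outside $I_k$ form a set of measure $O(\sqrt c)$. Each of them lies either in a long interval, with $d(t)\leq\sqrt c/1000$, or in a short interval $J_n$, $|n-k|\leq1$, with $|t-t_n|\geq\sqrt c/1000$. At such points $\omega(t)\leq e^{-\kappa\sqrt c}$, by the definition of $\omega$ or by (\ref{eq:om}). This proves the bound, and it proves (\ref{eq:approx}) for long $J_k$.

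It remains to integrate over $I_k$ when $J_k$ is short. Put $V=V_k$ and let $t\in I_k\cap J_n$. On $|z-k|\leq10\eta V$ the function $\psi_n-\psi_k$ vanishes at the integers and has second derivative $O(1/V)$, so it is $O(V)$. By Lemma \ref{lem:zeros} it is $O(e^{-\kappa V})$ on $\Gamma_n$. Now
$$
E_n(z,t)e_k(t)=E_k(z,t)e^{c(\psi_n(z)-\psi_k(z))},
$$
and the left-hand side has modulus at most $1$ on $\Gamma_n$. Hence
$$
\omega(t)e_k(t)=\frac1{2\pi i}\int_{\Gamma_n}E_k(z,t)\,dz+O(e^{-\kappa V}).
$$
By (\ref{eq:En}), $|E_k(k+x+iy,t)|\leq e^{-V}$ when $t\in I_k$, $|x|\leq2V/\sqrt c$ and $\eta V/2\leq|y|\leq2\eta V$. The endpoints of the path may therefore be moved within this region. Put $\Gamma^\pm=\Gamma_k\pm V/(5\sqrt c)$. Replacing $\Gamma_n$ by $\Gamma^+$ and integrating in $t$, we get
$$
\int_{I_k}\omega e_k\,dt=\frac1{2\pi i}\int_{\Gamma^+}\frac{E_k(z,t_k-T)-E_k(z,t_k+T)}{z-k}\,dz+O(e^{-\kappa V}).
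$$
In the term with $t_k-T$ we move the path to $\Gamma^-$ and pick up the residue $1$. On $\Gamma^\pm$ we have $|z-k|\geq1/5$, and $|E_k(z,t_k\pm T)|\leq e^{-V/60}$ by (\ref{eq:En}). This proves (\ref{eq:approx}).

{\it Step 4: The correction.} Fix $\kappa$ as in (\ref{eq:approx}), and put $A_k=\kappa W_k/2$ and
$$
Z_k=\Int e^{-A_k\cosh(t/4)}dt,\qquad
\phi_k(t)=\frac1{2\pi Z_k}\int_{-\pi}^\pi e^{-A_k\cosh((t+iy)/4)}\,dy.
$$
The function $\phi_k$ is real, and a shift of the line of integration gives
$$
\Int\phi_k(t)e^{jt}\,dt=\delta_{0j},\quad j\in\mathbb Z.
$$
Since $Z_k\geq e^{-2A_k}$ and $\cos(y/4)\geq1/2$, we have
$$
e^{-\kappa W_k}|\phi_k(t)|\leq\exp\big(-\tfrac\kappa4W_k\cosh(t/4)\big).
$$
Consider
$$
\tilde w(t)=w(t)-\sum_{k\geq0}\eps_kS_ke^{-kt}\phi_k(t-t_k).
$$
By (\ref{eq:lower}), the modulus of the $k$'th term divided by $w(t)$ is at most
$$
\exp\Big(-\frac\kappa8W_k\cosh\frac{t-t_k}4\Big)\leq\frac1{10}\int_{t_k}^{t_k+1/W_k}e^{-|t-y|}\,dy.
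$$
The interval of integration lies in $J_k$, so these bounds have sum at most $1/5$. Thus $\tilde w>0$, termwise integration is permitted, and $\int\tilde w(t)e^{nt}dt=S_n$ for all $n\geq0$. The image of $\tilde w(t)\,dt$ under $x=e^t$ is a representing measure without mass at $0$.

If $\eps_0$ is replaced by $\eps_0+e^{-\kappa W_0}$, the density stays positive, its total mass decreases, and its other moments are unchanged. Placing the missing mass at $0$ gives a second representing measure. $\quad\square$

\bigskip
{\it Proof of Theorem \ref{thm:univ}:} Combine Lemmas \ref{lem:A}, \ref{lem:B} and \ref{lem:C}, with $c_0=\max(c_1(K_0),c_2(K_0))$. $\quad\square$

\bigskip
{\it Proof of Theorem \ref{thm:main}:} We show that each condition is equivalent to regularity. A regular sequence is moderate by Lemma \ref{lem:basic}, and it satisfies (i) and (iv) by Lemmas \ref{lem:C} and \ref{lem:B}. Clearly (iv) implies (iii), and (iii) implies regularity by Lemma \ref{lem:A}.

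\medskip
``regular $\Rightarrow$ (ii)'' Let $V_n\geq K^2$ and $2\leq j\leq V_n/(2K)$. The number $\Delta^j\log s_n$ is a value of $\psi_n^{(j)}$ on $[n,n+j]$. By Cauchy's inequality its modulus is at most $(j-2)!(K/V_n)(2K/V_n)^{j-2}$. So (\ref{eq:diff}) holds with $B=K^2$.

\medskip
``(ii) $\Rightarrow$ regular'' We may assume $B\geq1$. Let $V=V_n$ be large, $m=\lfloor\delta V/(6B)\rfloor$ and $l=n-m$. Then $l>0$ and $V_l\geq\delta V$ by (\ref{eq:mod}). The Newton polynomial
$$
\psi_n(z)=\sum_{j=0}^{2m}\binom{z-l}{j}\Delta^j\log s_l
$$
interpolates $\log s_k$ for $|k-n|\leq m$. On $|z-n|\leq2m$ the term of index $j\geq2$ has modulus at most $(3mB)^j(\delta V)^{1-j}\leq\delta V2^{-j}$. Cauchy's inequality gives $|\psi_n''|\leq C/V$ on $|z-n|\leq m$.

\medskip
``(i) $\Rightarrow$ regular'' Passing to an integer power, we may assume that $(s_k^c)$ is a Stieltjes moment sequence for all $c\geq1$. Let $R=\eps V$, where $\eps\leq\delta/6$ will be chosen below and $V=V_n$ is large in terms of $\eps$. Multiplying $(s_k)$ by a geometric sequence, we arrange that $s_n=s_{n+1}=1$. By (\ref{eq:mod}), $n>6R$ and
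$$
0\leq\log s_k\leq Q:=36\eps^2V/\delta,\quad|k-n|\leq6R.
$$
Let $\mathcal M$ be the Mellin transform of any measure with moments $s_k$. For $j\geq1$ let $\mathcal M_j$ be that of a measure with moments $s_k^{1+2^{-j}}$, and put $\mathcal M_0=\mathcal M^2$. The modulus of such a transform at $z$ is at most its value at $\Rea z$, and the transform is convex on the positive axis. Hence $|\mathcal M|\leq e^Q$ and $|\mathcal M_j|\leq e^{2Q}$ on $|z-n|\leq5R$.

The function $\mathcal M_{j+1}^2-\mathcal M\mathcal M_j$ vanishes at the positive integers. By Lemma \ref{lem:zeros},
\begin{equation}\label{eq:rouche}
|\mathcal M_{j+1}^2-\mathcal M\mathcal M_j|\leq2^{1-R}e^{4Q}\quad\mbox{on}\quad|z-n|\leq R.
\end{equation}
Since $\mathcal M(n)=1$, Cartan's minimum modulus theorem \cite[Ch.~I, Thm.~11]{Le} provides a circle with centre $n$ and radius in $[R/4,R/2]$ on which $|\mathcal M|\geq\gamma:=e^{-C_0Q}$, with $C_0$ absolute. As $Q/R=36\eps/\delta$, we can fix $\eps$ so that, for all large $V$, we have $\gamma\leq1/2$ and the right-hand side of (\ref{eq:rouche}) is at most $\gamma^3/2$. By induction $|\mathcal M_j|\geq\gamma^2$ on the circle for all $j$.

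Let $m$ and $m_j$ be the numbers of zeros of $\mathcal M$ and $\mathcal M_j$ inside the circle. Rouch\'e's theorem gives $2m_{j+1}=m+m_j$, and $m_0=2m$. So $m_j=m(1+2^{-j})$ is an integer for every $j$, which forces $m=0$.

We can now take $\psi_n=\log\mathcal M$ on $|z-n|\leq R/4$. It vanishes at $n$ and has real part at most $Q$. By the Borel--Carath\'eodory inequality $|\psi_n''|\leq CQ/R^2\leq C/V$ on $|z-n|\leq R/8$, so the sequence is regular.

\medskip
Assume finally that $(s_n)$ is moderate and given by (\ref{eq:St}). An integer power of the Mellin transform of $\mu$ is the Mellin transform of the corresponding product convolution power of $\mu$. The argument just given therefore shows that (i) implies (v). Its last paragraph, applied to $\mu$ itself, shows that (v) implies regularity. $\quad\square$

\section{An application to stable polynomials}

A polynomial with positive coefficients is {\it Hurwitz stable} if its zeros lie in the open left half-plane. Garloff and Wagner \cite{GW} proved that Hadamard products of stable polynomials are stable. Real Hadamard powers were considered by Gregor and Ti\v ser \cite{GT}, but stability can be lost for some $c>1$, see \cite{BB}. We show that this cannot happen beyond an absolute threshold.

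For $\lambda\in\,]0,\infty[^N$ let $F(z)=\prod(1+\lambda_jz)=\sum a_kz^k$. If $c\geq c_0$, Theorem \ref{thm:univ} allows us to write
$$
F^{[c]}(z)=\prod_{i=1}^N(1+\ell_i(\lambda)z),\qquad\ell_1(\lambda)>\cdots>\ell_N(\lambda)>0.
$$
The $\ell_i$ are smooth, symmetric and homogeneous of degree $c$, and they extend continuously to $[0,\infty[^N$.

\begin{thm}\label{thm:stable}
The absolute constant $c_0$ can be chosen so that the following also holds for all $c\geq c_0$ and all $N$.
\begin{enumerate}
\item[(a)] $\partial\ell_i/\partial\lambda_j>0$ for all $i,j$.
\item[(b)] If $\lambda_1>\nu_1>\lambda_2>\cdots>\lambda_N>\nu_N\geq0$, then
$$
\ell_1(\lambda)>\ell_1(\nu)>\ell_2(\lambda)>\cdots>\ell_N(\lambda)>\ell_N(\nu).
$$
\item[(c)] If $P$ is a Hurwitz stable polynomial, then so is $P^{[c]}$.
\end{enumerate}
\end{thm}

{\it Proof:} (a) Fix $j$ and write $F(z)/(1+\lambda_jz)=\sum b_kz^k$. Put
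$$
p_k=\frac{\lambda_jb_{k-1}}{a_k},\quad q_k=1-p_k=\frac{b_k}{a_k},\quad
r_k=\frac{a_{k-1}}{a_k},\quad\rho_k=\frac{b_{k-1}}{b_k},
$$
with $\rho_0=0$ and $\rho_N=\infty$. The numbers $\rho_k$ and $p_k$ increase strictly, and
$$
\lambda_j\frac{\partial}{\partial\lambda_j}F^{[c]}(z)=c\sum p_ka_k^cz^k.
$$
We claim that this does not vanish at a zero of $F^{[c]}$. Reversing the polynomial exchanges the roles of $p$ and $q$, so we may use the notation preceding Lemma \ref{lem:local}. It suffices to verify the hypotheses of that lemma, with an absolute $B$, for
$$
g_k=(p_k-p_n)/(p_{n+1}-p_n).
$$

Let $d_i=1-\rho_i/\rho_{i+1}$. Applying (\ref{eq:turan}) to $(b_k)$ gives $d_i\leq(1+|i-n|)^2d_n$. For $l<k$,
$$
p_k-p_l=p_kq_l(1-\rho_l/\rho_k)\leq p_kq_l(d_l+\cdots+d_{k-1}),
$$
with equality if $k=l+1$. We also have $p_k=\lambda_jr_kq_{k-1}$ and $|u_k/u_{k-1}|=e^t/r_k^c$. For $k>n$ it follows that
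$$
g_k\leq(k-n)^3\frac{p_k}{p_{n+1}}\leq(k-n)^3\frac{r_k}{r_{n+1}}\leq(k-n)^3|u_k|^{-1/c}.
$$
For $k<n$ we use $p_n-p_k\leq p_{n+1}-p_k$ and $|u_{n+1}|\geq1/2$ to get
$$
|g_k|\leq8(n-k)^3\frac{q_k}{q_n}\leq8(n-k)^3\frac{r_{n+1}}{r_{k+1}}\leq16(n-k)^3|u_k|^{-1/c}.
$$
This is the first hypothesis, as $c\geq2$.

For the second, let $V_n$ be large, and let $U=1/\log(\rho_{n+1}/\rho_n)$ be the corresponding number for the $K_0$-regular sequence $(1/b_k)$. Since $\rho_{k-1}\leq r_k\leq\rho_k$, we have $1/U\leq1/V_n+1/V_{n+1}$, so $U\geq V_n/3$. Let $\psi$ interpolate $\log(1/b_k)$ near $n$ as in the definition of regularity, and put
$$
\theta(z)=\log\lambda_j+\psi(z)-\psi(z-1),\qquad\chi(w)=1/(1+e^{-w}).
$$
Then $p_k=\chi(\theta(k))$ and $\theta(n+1)-\theta(n)=1/U$. On $|z-n|\leq U/(4K_0)$ we have
$$
|\theta(z)-\theta(n)|\leq1/4,\quad|\theta'(z)|\leq C/U,\quad|\theta''(z)|\leq C/U^2.
$$
Within distance $1/4$ of the real point $w_0=\theta(n)$, the functions $|\chi'|$ and $|\chi''|$ are at most $C\chi'(w_0)$, and $\chi'\geq\chi'(w_0)/C$ on the real axis. Therefore
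$$
|(\chi\circ\theta)''|\leq C\chi'(w_0)/U^2,\qquad p_{n+1}-p_n\geq\chi'(w_0)/(CU).
$$
So $G(\zeta)=(\chi(\theta(n+\zeta))-p_n)/(p_{n+1}-p_n)$ satisfies $|G''|\leq C/V_n$, and the claim is proved.

It follows that $\partial\ell_i/\partial\lambda_j$ has no zero on the connected set $]0,\infty[^N$. At $(1,\ldots,1)$ it equals $c\ell_i/N>0$, by symmetry and homogeneity.

(b) The inequalities $\ell_i(\lambda)>\ell_i(\nu)$ follow from (a). Let $h(z)=\prod_{j<N}(1+\nu_jz)$. As $y\to\infty$ we have $y^{-c}((1+yz)h)^{[c]}\to zh^{[c]}$. So for $i<N$, again by (a),
$$
\ell_{i+1}(\lambda)<\lim_{y\to\infty}\ell_{i+1}(y,\nu_1,\ldots,\nu_{N-1})
=\ell_i(\nu_1,\ldots,\nu_{N-1},0)\leq\ell_i(\nu).
$$

(c) Write $P(z)=F(z^2)+z\tilde F(z^2)$. By the Hermite--Biehler theorem \cite[Ch.~XV]{Ga}, a polynomial $P$ with positive coefficients is stable if and only if $F$ and $\tilde F$ are positive multiples of $\prod(1+\lambda_jz)$ and $\prod(1+\nu_jz)$ with $\lambda,\nu$ as in (b). Since $P^{[c]}(z)=F^{[c]}(z^2)+z\tilde F^{[c]}(z^2)$, the assertion follows from (b). $\quad\square$

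\section{The moment sequences $(f(1)\cdots f(n))^c$}

For sequences in $\mathcal I$, condition (i) of Theorem \ref{thm:main} reduces to (\ref{eq:mod}). For the sequences coming from Bernstein functions this gives a simple criterion.

\begin{thm}
Let $f$ be a non-constant Bernstein function, and put
$$
F_c(z)=\sum_{n=0}^\infty\frac{z^n}{(f(1)\cdots f(n))^c}.
$$
If $\liminf_{x\to\infty}xf'(x)/f(x)>0$, then $F_c\in\mathcal P$ for all sufficiently large $c$. Otherwise $F_c\notin\mathcal P$ for every $c>0$.
\end{thm}

{\it Proof:} The sequence $f(1)\cdots f(n)$ belongs to $\mathcal I$ by Theorem \ref{thm:Berg}, and
$$
1/V_n=\int_n^{n+1}\frac{f'(x)}{f(x)}\,dx.
$$
Here $f'/f$ is positive and decreasing, and it is at most $1/x$ by concavity. Thus $V_n\geq n$, and the sequence is moderate if and only if $V_n=O(n)$. This is the stated condition on $f$, so Theorem \ref{thm:main} applies. $\quad\square$

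\section{Complements}

\begin{ex}{\rm
The function $(1+z)^2e^z\in\mathcal P$ has the coefficients $1/s_n$, where
$$
s_n=\frac{n!}{n^2+n+1}.
$$
So $(s_n^c)$ is a Stieltjes moment sequence for all $c\geq c_0$. We find
$$
\Delta^2\log s_n=\int_0^\infty e^{-ny}(1-e^{-y})^2
\Big(\frac1{e^y-1}+2e^{-y/2}\cos\frac{\sqrt3y}2\Big)\frac{dy}y .
$$
The integrand takes negative values. Since a finite signed measure on $[0,1]$ is determined by its moments, this bounded sequence is not a Stieltjes moment sequence. By Theorem \ref{thm:Berg}, $(s_n)\in\mathcal I_\infty\setminus\mathcal I$.}
\end{ex}

\begin{ex}{\rm
A moderate Stieltjes moment sequence need not belong to $\mathcal I_\infty$. The function
$$
\mathcal M(z)=\Gamma(1+z)\prod_{j=1}^\infty\frac{1+\exp((4^j-z)/2^j)}{1+\exp(2^j)}
$$
is the Mellin transform of a product of independent variables, one exponential and the others two-valued. For $x>0$ the $j$'th factor contributes to $(\log\mathcal M)''(x)$ an amount between $0$ and $4^{-j}\exp(-|x-4^j|/2^j)$. The sum of these bounds is $O(1/x)$. Hence $V_n$ is comparable to $n$ for the sequence $s_n=\mathcal M(n)$.

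But $\mathcal M$ vanishes at $4^j+i\pi2^j$, so (v) fails. There are therefore arbitrarily large $c$ for which $(s_n^c)$ is not a Stieltjes moment sequence, and $F_c\notin\mathcal P$ for every $c>0$.}
\end{ex}

\end{document}
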